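\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheoremstyle{ul}{3mm}{3mm}{}{}{\bfseries}{}{1em}{\underline{\thmname{#1}\thmnumber{ #2}}}
\theoremstyle{ul}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Optimal Volume Growth of Steady Ricci Solitons\\[1mm]
with Nonnegative Ricci Curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We study the volume of geodesic balls along the Ricci flow
\begin{equation}\label{rf}
\frac{\partial}{\partial t}g_t=-2\Ric(g_t),\qquad -\infty<t<+\infty ,
\end{equation}
where the $g_t$ are complete metrics on a connected manifold $M$ of real dimension $n\ge2$. Such eternal solutions are the models for slowly forming singularities \cite{Ha95}. The basic examples are the steady solitons, which move by a one-parameter group of diffeomorphisms. A steady soliton is called gradient if $\Ric=\nabla^2f$ for some function $f$, and it is called a K\"ahler-Ricci soliton if the metric is K\"ahler and the diffeomorphisms are holomorphic. Recall that a manifold has maximal volume growth if $\Vol B(x,r)\ge cr^n$ for some $x$, some $c>0$ and all $r>0$.

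Chen and Zhu \cite{CZ} showed that a nonflat K\"ahler-Ricci soliton on a complex surface, with bounded nonnegative bisectional curvature, does not have maximal volume growth. They conjectured the same in all dimensions. Ni \cite{Ni} proved this for all ancient K\"ahler solutions with such curvature, extending Perelman's theorem for nonnegative curvature operator \cite[11.4]{Pe}. Recently Deng and Zhang \cite{DZ} proved that every steady gradient soliton has volume growth $O(r^n)$. For those which are K\"ahler and not Ricci-flat, their entropy estimate gives $O(r^{n-b})$ with some universal $b>0$.

Less is known for Riemannian solitons with only $\Ric\ge0$. For non-Ricci-flat gradient solitons, maximal volume growth was excluded by Chow, Deng and Ma \cite{CDM} when $n=4$, and by Ma and Zhang \cite{MZ} when the soliton is noncollapsed and $|Rm|\le CR$. Here $R$ is the scalar curvature. Deng, Wang and Zhang \cite{DWZ} considered noncollapsed ancient solutions with $\Ric\ge0$, maximal volume growth, and bounded curvature on compact time intervals. They showed that the tangent flows at infinity are Ricci-flat cones, and conjectured that the solution itself is Ricci-flat.

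In this paper we find the optimal order of growth. We need no K\"ahler structure, no curvature bound and no noncollapsing. Our only hypothesis is Hamilton's trace Harnack inequality \cite{Ha93},
\begin{equation}\label{H}
H(W):=\frac{\partial R}{\partial t}+2\langle\nabla R,W\rangle+2\Ric(W,W)\ge0
\qquad\mbox{for all tangent vectors }W .
\end{equation}
It implies $\Ric\ge0$ and $\partial_tR\ge0$.

\begin{theorem}
Let $(M^n,g_t)$ be a complete solution of \eqref{rf} which satisfies \eqref{H}. Then at every time, for all $x\in M$ and $r>0$,
\begin{equation}\label{main}
\sqrt{R(x)}\;\Vol B(x,r)\le C(n)\,r^{n-1}
\qquad\mbox{and}\qquad
\int_{B(x,r)}R\le C(n)\,r^{n-2}.
\end{equation}
\end{theorem}

On a steady gradient soliton with $\Ric\ge0$, the function $R+|\nabla f|^2$ is constant, so $\nabla f$ is complete. Since $\nabla R=-2\Ric(\nabla f)$, the solution generated by $-\nabla f$ has $H(W)=2\Ric(W-\nabla f,W-\nabla f)\ge0$. Eternal K\"ahler solutions with bounded nonnegative bisectional curvature satisfy \eqref{H} by Cao's inequality \cite{Ca}. Thus we obtain the following.

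\begin{corollary}
Let $(M^n,g)$ be a complete steady gradient Ricci soliton with $\Ric\ge0$, or a complete K\"ahler-Ricci soliton, not necessarily gradient, with bounded nonnegative bisectional curvature. Then \eqref{main} holds. In particular, either $g$ is Ricci-flat or $\Vol B(x,r)=O(r^{n-1})$.
\end{corollary}

Both exponents in \eqref{main} are attained by the product of the cigar soliton with $\RR^{n-2}$, which is K\"ahler for even $n$. The second inequality is the bound which Yau asked for on all complete manifolds with $\Ric\ge0$. It holds under nonnegative sectional curvature \cite{Pt} and, by a recent preprint \cite{NC}, with a constant depending on a lower volume bound. It is false in general \cite{HZ,Xu,Ch}. The conjecture of \cite{DWZ} for ancient solutions which do not satisfy \eqref{H} is not settled here.

The paper has four sections. In Section 2 we reduce the theorem to a lower bound for the time in which a ball loses a definite part of its volume. In Section 3 we estimate the integral of $R$ on a ball which almost splits off $\RR^{n-2}$. In Section 4 we produce such a ball by a blow up argument and prove the theorem.

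\section{Lifetime of a Geodesic Ball}

Taking a product with $\RR$ if necessary, we assume $n\ge3$. The letters $C,c$ denote positive constants depending only on $n$, unless other dependence is shown. We write
\[
V(x,r)=\Vol B(x,r),\qquad v(x,r)=r^{-n}V(x,r),
\]
and a subscript $t$ refers to $g_t$. By the Bishop-Gromov theorem, which we use without further mention, $v(x,r)$ is nonincreasing in $r$ and at most $\omega_n$, the volume of the Euclidean unit ball. Along the flow, distances are nonincreasing and $\partial_t\,dV_t=-R\,dV_t$.

Define the \emph{lifetime} of a point and of a ball by
\[
T(y,t)=\sup\Big\{\tau\ge0:\int_t^{t+\tau}R(y,s)\,ds\le1\Big\},\qquad
T(x,t,r)=\sup_{y\in B_t(x,r)}T(y,t).
\]
These lie in $(0,+\infty]$. We shall prove that the scale invariant quantity
\[
F(x,t,r)=\frac{V_t(x,r)}{r^{n-2}\,T(x,t,r)}
\]
satisfies
\begin{equation}\label{goal}
F\le C(n).
\end{equation}
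Lemma 2 below shows that this implies the theorem. The first lemma is Perelman's computation \cite[\S7]{Pe}, applied to the length functional studied by Lott \cite{Lo}.

\begin{lemma}
Suppose $\tau>0$ and $\int_t^{t+\tau}R(y,s)\,ds\le1$. Then at time $t$, for $x\in M$, $\lambda>0$ and $d=d_t(x,y)$,
\[
R(x)\le\frac{(\sqrt\tau+d)^2}{\tau^2},\qquad
\fint_{B(x,\lambda)}R\le C\,\frac{\sqrt\tau+d+\lambda}{\lambda\tau}.
\]
\end{lemma}

\begin{proof}
Let $L(x)$ be the infimum of $\int_0^\tau(|\gamma'|^2+R)\,d\sigma$ over curves with $\gamma(0)=y$ and $\gamma(\tau)=x$, where the integrand is evaluated at time $t+\tau-\sigma$. These metrics dominate the complete metric $g_{t+\tau}$, and $R\ge0$. Hence curves of bounded action stay in a compact set, minimizers exist, and $L$ is locally semiconcave.

Along a minimizer, $W=\gamma'$ satisfies $\nabla_WW=\frac12\nabla R-2\Ric(W)$, and so
\[
\frac{d}{d\sigma}\big(|W|^2+R\big)=-H(-W)\le0 .
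\]
Thus $|W|^2+R\le L/\tau$ at the endpoint. Since $\nabla L=2W$ almost everywhere, we get $R\le L/\tau$ and $|\nabla L|^2\le4L/\tau$. The constant curve gives $L(y)\le1$. Therefore $\sqrt{L(x)}\le1+d/\sqrt\tau$, which proves the first estimate.

Let $e_\alpha$ be an orthonormal frame along $\gamma$ with $\nabla_We_\alpha=-\Ric(e_\alpha)$. Summing the second variations for the fields $(\sigma/\tau)e_\alpha$ gives
\begin{align*}
\Delta L&\le\int_0^\tau\Big[\frac{2n}{\tau^2}-\frac{4\sigma R}{\tau^2}
+\frac{\sigma^2}{\tau^2}\big(\Delta R+2|\Ric|^2-2\Ric(W,W)\big)\Big]d\sigma\\
&=\frac{2n}{\tau}-2R-\int_0^\tau\frac{\sigma^2}{\tau^2}H(-W)\,d\sigma
\ \le\ \frac{2n}\tau-2R .
\end{align*}
This holds in the barrier sense, hence in the sense of distributions. Test it with a cutoff function supported in $B(x,2\lambda)$ and equal to $1$ on $B(x,\lambda)$. As $|\nabla L|\le2(\sqrt\tau+d+2\lambda)/\tau$ on the support, the second estimate follows.
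\end{proof}

\begin{lemma}
There is $C_0=C_0(n)\ge1$ with the following property. If $F(z,t,\rho)\le F_0$, where $F_0\ge1$, then at time $t$, with $\Lambda=C_0F_0$,
\begin{align}
R(z)&\le\Big(\frac{\Lambda}{\rho\,v(z,\rho)}\Big)^2,\label{c1}\\
\int_{B(z,\lambda)}R&\le\Lambda\,\lambda^{n-2}\,\frac{\lambda\,v(z,\lambda)}{\rho\,v(z,\rho)}
\qquad\mbox{for }0<\lambda\le\rho.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Some $y\in B_t(z,\rho)$ has lifetime larger than $\tau=\rho^2v(z,\rho)/(2F_0)$. Since $\sqrt\tau\le C\rho$, Lemma 1 gives both inequalities.
\end{proof}

For $\Lambda=C(n)$ and $\lambda=\rho$ these are the inequalities \eqref{main}. We call a complete pointed manifold $(M,g,p)$ with $\Ric\ge0$ \emph{$(\Lambda,D)$-controlled} if \eqref{c1} and \eqref{c2} hold for all $z\in B(p,2D)$ and $0<\lambda\le\rho\le D$.

\section{Scalar Curvature on Almost Split Balls}

In this section there is no flow. All manifolds are complete and $n$-dimensional with $\Ric\ge0$, and limits are pointed Gromov-Hausdorff limits. A map $u$ from a ball to $\RR^k$ is \emph{admissible} if its components are harmonic and $|\nabla u_\alpha|\le2$. For such a map put
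\[
w=\sum_{\alpha,\beta}\big|\langle\nabla u_\alpha,\nabla u_\beta\rangle-\delta_{\alpha\beta}\big|,
\qquad w^*(x)=\sup_{0<\lambda\le1}\fint_{B(x,\lambda)}w .
\]
We use the following known results.

\begin{enumerate}
\item[(a)] (\cite{CC96}; see \cite[Lemma 1.21]{CN}.) If $(M_j,p_j)$ converges to a product $\RR^k\times Y$, then for each $D$ there are admissible maps $B(p_j,D)\to\RR^k$ with $\fint w\to0$. Conversely, let $u_j:B(p_j,D_j)\to\RR^k$ be admissible, with $D_j\to\infty$, $u_j(p_j)=0$, and $\fint_{B(p_j,D)}w\to0$ for each $D$. Then a subsequence converges to a product $\RR^k\times Y$, and $u_j$ converges to the projection to $\RR^k$.

\item[(b)] (\cite[Theorem 2.1]{CC97}.) At almost every point of a limit space, with respect to a renormalized limit measure, all tangent cones equal $\RR^k$ for some $k\le n$.

\item[(c)] If $(M_j,p_j)$ converges to $\RR^{n-2}\times Y$ and $V(p_j,1)\to0$, then $Y$ is a point, a circle, or a closed (possibly unbounded) interval. Indeed, $k\le n-1$ in (b) by volume convergence \cite{Co}. So if $Y$ is not a point, it is an ${\rm RCD}(0,2)$ space \cite{Gi} whose tangent cone is almost everywhere $\RR$, and such spaces are circles or intervals \cite{KL}.

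\item[(d)] (Jiang-Naber \cite{JN}.) If $V(p,1)\ge\delta>0$ and $0<q<1$, then $\fint_{B(p,1)}|\Ric|^q\le C(n,\delta,q)$.
\end{enumerate}

Part (ii) of the next lemma is a form of the Hodge obstruction in Antonelli's proof \cite{An} of Gromov's volume growth conjecture. See \cite{Ge,KZ} for the other proofs of that conjecture, and \cite{NC} for a related weighted estimate.

\begin{lemma}
Let $u:B(p,4)\to\RR^k$ be admissible, where $k\le n$.

(i) Let $A,\kappa>0$, and let $\mu$ be a probability measure on $B(p,1)$ with
\begin{equation}\label{fr}
\mu(B(z,\lambda))\le A\,\lambda^{\kappa-2}\,\frac{V(z,\lambda)}{V(p,1)}
\qquad\mbox{for all }z\in M,\ 0<\lambda\le1.
\end{equation}
Then $\int w^*d\mu\le C(n,A,\kappa)\big(\fint_{B(p,4)}w\big)^{1/2}$.

(ii) If $k=n-1$, then $\int_{B(p,1)\cap\{w\le1/2\}}R\le C\,V(p,1)$.
\end{lemma}

\begin{proof}
Integrating Bochner's formula for $|\nabla u_\alpha|^2-1$ against a cutoff function with bounded Laplacian \cite{CC96} gives
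\begin{equation}\label{bo}
\fint_{B(p,2)}\Big(|\nabla^2u|^2+\sum_\alpha\Ric(\nabla u_\alpha,\nabla u_\alpha)\Big)
\le C\fint_{B(p,4)}w\le C .
\end{equation}

(i) By the Poincar\'e inequality and telescoping,
\[
w^*(x)\le C\fint_{B(x,1)}w+C\sum_{i\ge0}2^{-i}\Big(\fint_{B(x,2^{-i})}|\nabla w|^2\Big)^{1/2}.
\]
By Fubini's theorem and \eqref{fr},
\[
\int\fint_{B(x,\lambda)}|\nabla w|^2\,d\mu(x)\le CA\,\lambda^{\kappa-2}\fint_{B(p,2)}|\nabla w|^2 .
\]
Since $|\nabla w|\le C|\nabla^2u|$ and $\sum2^{-i\kappa/2}<\infty$, the claim follows from \eqref{bo}.

(ii) Let $\phi$ be a cutoff function supported in $B(p,2)$, equal to $1$ on $B(p,1)$, with $|\nabla\phi|\le2$. Let $\xi$ be the vector field dual to $\phi*(du_1\wedge\dots\wedge du_{n-1})$. It is defined up to sign, so $\nabla_\xi\xi-(\operatorname{div}\xi)\xi$ is globally defined. Integrating the divergence of this field and using \eqref{bo}, we get
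\[
\int\Ric(\xi,\xi)\le C\int|\nabla\xi|^2\le C\,V(p,1).
\]
On $B(p,1)\cap\{w\le1/2\}$, the vectors $\nabla u_1,\dots,\nabla u_{n-1},\xi$ form a basis whose Gram matrix is at least $c$. As $\Ric\ge0$, we have $R\le C\sum\Ric(\nabla u_\alpha,\nabla u_\alpha)+C\Ric(\xi,\xi)$ there. This proves (ii).
\end{proof}

By \eqref{c2}, the integral of $R$ over a controlled unit ball is at most $\Lambda$. We now lower the exponent of $\Lambda$ on the set where $n-2$ directions split at all scales.

\begin{proposition}
There is $\delta=\delta(n)\in(0,1/10)$ with the following property. Let $(M,g,p)$ be $(\Lambda,1/\delta)$-controlled, $\Lambda\ge1$, and let $u:B(p,2/\delta)\to\RR^{n-2}$ be admissible. Put
\[
G=\Big\{x\in B(p,1):\ \fint_{B(x,\lambda)}w\le\delta\ \mbox{ for all }0<\lambda\le1/\delta\Big\}.
\]
Then $\int_GR\le C\Lambda^{7/8}$.
\end{proposition}

\begin{proof}
We first fix three dimensional constants $\varepsilon,\eta,\delta$.

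By (a) and Lemma 3, there is $\varepsilon\in(0,1)$ such that the following holds. Suppose a ball $B(x,1/\varepsilon)$ is $\varepsilon$-close to the ball of the same radius in $\RR^{n-1}$. Suppose $0\le h\le R$ vanishes outside $B(x,1)$, and $\mu=h\,dV/\int h$ satisfies \eqref{fr} with center $x$, $A=6^n$ and $\kappa=1/2$. Then
\begin{equation}\label{ho}
\int h\le C\,V(x,1).
\end{equation}
Indeed, for small $\varepsilon$ there is an admissible map to $\RR^{n-1}$ with $\mu\{w\le1/2\}\ge1/2$ by part (i), and then part (ii) applies.

Next fix $\eta>0$ sufficiently small compared with $\varepsilon^2$. By (a), (c) and a contradiction argument, we can choose $\delta<\omega_n$ so that:

\begin{enumerate}
\item[$(*)$] If $x\in G$, $\lambda\le2$ and $v(x,\lambda)\le\delta$, there are a space $Y$ as in (c) and a map $\pi$ such that $(u-u(x),\pi)$ is a pointed $\eta\lambda$-Gromov-Hausdorff approximation from $B(x,\lambda/\eta)$ to the ball of the same radius about $(0,\pi(x))$ in $\RR^{n-2}\times Y$.
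\end{enumerate}

Call a pair $(x,\lambda)$ \emph{regular} if $v(x,\lambda)\ge\delta$, or if $B(x,\lambda/\varepsilon)$ is at pointed distance at most $\varepsilon\lambda$ from the ball of the same radius in $\RR^{n-1}$. For $x\in G$ let $\lambda_x$ be the largest number in $(0,1]$ such that $(x,\lambda)$ is regular for all $\lambda\le\lambda_x$. This function is upper semicontinuous and has a positive lower bound on $G$. If $\lambda_x<1$, there are nonregular pairs $(x,\lambda)$ with $\lambda$ arbitrarily near $\lambda_x$. In that case $(*)$ applies at all scales $\lambda\in(\lambda_x,2]$.

Let $r(x)$ be the power of $2$ with $2r(x)\le\lambda_x<4r(x)$. For each value $r$, choose a maximal $r$-separated subset of $\{x\in G:r(x)=r\}$. We get finitely many points $x_a$ with radii $r_a=r(x_a)$. The sets
\[
E_a=\{x\in G:r(x)=r_a\}\cap B(x_a,r_a)
\]
cover $G$. Put $N_a=r_a^{2-n}\int_{E_a}R$.

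\medskip
\noindent\emph{Step 1. We claim that}
\begin{equation}\label{na}
N_a\le C\Lambda^{3/4}\,v(x_a,r_a)^{1/2}.
\end{equation}
We may assume $N_a>0$. For $x\in E_a$ and $\lambda\le2r_a$ let
\[
k(x,\lambda)=\lambda^2\fint_{B(x,\lambda)}R\,1_{E_a}.
\]
Choose $(x,\lambda)$ at which $\lambda^{-1/2}k(x,\lambda)$ is at least half of its supremum. This pair is regular.

If $v(x,\lambda)\ge\delta$, then $\lambda^2R\le C\Lambda^2$ on $B(x,\lambda)$ by \eqref{c1}. So (d) with $q=3/4$ gives $k(x,\lambda)\le C\Lambda^{1/2}$.

Otherwise consider $h=R\,1_{E_a\cap B(x,\lambda)}$. For all $z$ and $\lambda'\le\lambda$,
\[
\int_{B(z,\lambda')}h\le6^n\Big(\frac{\lambda'}{\lambda}\Big)^{-3/2}\frac{V(z,\lambda')}{V(x,\lambda)}\int h .
\]
To see this, we may assume that $B(z,\lambda')$ contains a point $x'\in E_a\cap B(x,\lambda)$. For $\lambda'\le\lambda/2$ compare $(x,\lambda)$ with $(x',2\lambda')$, and for $\lambda'\ge\lambda/2$ use volume comparison. After rescaling, \eqref{ho} gives $k(x,\lambda)\le C$.

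Thus $k(x,\lambda)\le C\Lambda^{1/2}$ in both cases. On the other hand, \eqref{c2} with $\rho=2r_a$ gives $k(x,\lambda)\le C\Lambda\lambda/(r_av(x_a,r_a))$. The geometric mean of the two bounds is
\[
k(x,\lambda)\le C\Lambda^{3/4}(\lambda/r_a)^{1/2}\,v(x_a,r_a)^{-1/2}.
\]
By the choice of $(x,\lambda)$ we get $k(x_a,r_a)\le C\Lambda^{3/4}v(x_a,r_a)^{-1/2}$, which is \eqref{na}.

\medskip
For $\zeta\in\RR^{n-2}$ let $I(\zeta)=\{a:|u(x_a)-\zeta|<r_a\}$. Put $K=10^5/\varepsilon$, and call two indices $a,b$ \emph{far} if $d(x_a,x_b)\ge K\max(r_a,r_b)$.

\medskip
\noindent\emph{Step 2. No three indices in $I(\zeta)$ are pairwise far.}

The idea is that an interval has at most two ends. Say that $x$ is \emph{long} at scale $\lambda$ if there is a point $x'$ with
\[
|d(x,x')-\lambda|\le\lambda/100,\qquad|u(x')-u(x)|\le\lambda/100 .
\]
Say that $x$ is \emph{two-sided} at scale $\lambda$ if there are two such points at distance at least $1.9\lambda$ from each other.

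Suppose $(*)$ applies to $(x,\lambda)$. If $x$ is long at scale $\lambda$, then $Y$ contains a segment of length $0.9\lambda$ starting at $\pi(x)$. If $x$ is two-sided, then the ball of radius $\lambda/2$ about $\pi(x)$ in $Y$ is isometric to $(-\lambda/2,\lambda/2)$. Lifting points of $\{0\}\times Y$, we see that each property passes to all scales in $[\lambda/16,\lambda/4]$. If $\lambda_x<1$, then by induction it passes to all scales in $(\lambda_x,\lambda/4]$.

It follows that
\begin{equation}\label{end}
\mbox{if }\lambda_{x_a}<1,\mbox{ then }x_a\mbox{ is not two-sided at any scale in }[64r_a/\varepsilon,\,2].
\end{equation}
Indeed, take a nonregular pair $(x_a,\lambda')$ with $\lambda'<8r_a$. If \eqref{end} failed, $x_a$ would be two-sided at scale $2\lambda'/\varepsilon$. By $(*)$, the ball $B(x_a,\lambda'/\varepsilon)$ would be $C\eta\lambda'/\varepsilon$-close to a ball in $\RR^{n-1}$, and $(x_a,\lambda')$ would be regular.

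Now suppose $1,2,3\in I(\zeta)$ are pairwise far, and let $\ell=d(x_1,x_2)$ be the smallest of the three distances. For these indices $\lambda_{x_a}<1$ and $|u(x_a)-u(x_b)|\le2d(x_a,x_b)/K$. Apply $(*)$ to $(x_1,\ell)$.

If $d(x_1,x_3)<100\ell$, the three points $\pi(x_a)$ are at mutual distances at least $0.9\ell$. As $Y$ is an interval or a circle, one of them is the midpoint of a segment of length $\ell$. The corresponding $x_a$ is two-sided at scale $\ell/2$. Since $r_a\le100\ell/K$, this contradicts \eqref{end}.

If $d(x_1,x_3)\ge100\ell$, then $x_1$ is long at scale $d(x_1,x_3)$, hence at scale $5\ell$. So $Y$ has a point at distance at least $4\ell$ from $\pi(x_1)$. Then $\pi(x_1)$ or $\pi(x_2)$ is the midpoint of a segment of length $\ell$, and we reach the same contradiction.

\medskip
\noindent\emph{Step 3. We claim that $\sum_{a\in I(\zeta)}N_a\le C\Lambda^{7/8}$.}

Choose an index of smallest radius in $I(\zeta)$. Among the indices far from it, if there are any, choose again one of smallest radius. By Step 2, $I(\zeta)$ is covered by at most two families of the form $\{a:d(x_a,x_b)<Kr_a\}$.

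Consider one such family. It has at most $C$ members of each radius, and $v(x_a,\rho)$ is comparable to $v(x_b,\rho)$ for $\rho\ge r_a$. Put a dyadic radius $r\le1/2$ in class $l\ge0$ if $2^{-l-1}<v(x_b,r)/\omega_n\le2^{-l}$, and let $\rho_l$ be the largest radius in class $l$. If $r_a$ is in class $l$, then \eqref{na}, and \eqref{c2} with $\rho=\rho_l$, give
\[
N_a\le C\min\big(\Lambda^{3/4}2^{-l/2},\ \Lambda r_a/\rho_l\big)
\le C\Lambda^{7/8}\,2^{-l/4}(r_a/\rho_l)^{1/2}.
\]
Summing first within each class and then over $l$ proves the claim.

Finally, $I(\zeta)$ is empty unless $|\zeta-u(p)|\le C$. Hence
\[
\int_GR\le\sum_aN_ar_a^{n-2}
=\frac1{\omega_{n-2}}\int_{\RR^{n-2}}\sum_{a\in I(\zeta)}N_a\,d\zeta\le C\Lambda^{7/8}.\qedhere
\]
\end{proof}

\section{Blow Up Argument}

We need to pass to smaller balls without losing too much scalar curvature. Fix $\theta=1/(2n)$ and let $\kappa>0$. A \emph{$\kappa$-sequence} consists of complete pointed manifolds $(M_j^n,g_j,p_j)$ with $\Ric\ge0$ and measurable functions $0\le h_j\le R$ vanishing outside $B(p_j,1)$. We require that the \emph{masses} $a_j=\int h_j$ be positive and that the measures $\mu_j=a_j^{-1}h_j\,dV$ satisfy
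\begin{equation}\label{seq}
\mu_j(B(z,\lambda))\le A\,\lambda^{n-2+\kappa}\Big(\frac{v(z,\lambda)}{v(p_j,1)}\Big)^{\theta}
\qquad\mbox{for all }z\in M_j,\ 0<\lambda\le1,
\end{equation}
with $A$ independent of $j$. We always pass to a subsequence, so that the manifolds converge to a space $X$ and $\mu_j$ converges to a probability measure $\mu$.

For $z\in B(p_j,2)$, the quotient in \eqref{seq} lies between $c$ and $C\lambda^{-n}$. This has two consequences. The measures $\mu_j$ satisfy \eqref{fr} with constant $CA$, and
\begin{equation}\label{dim}
\mu(B(z,\lambda))\le CA\,\lambda^{n-5/2}.
\end{equation}

By a \emph{blow up of $X$ along a set $S$} we mean a limit of $(X,\lambda_i^{-1}d,s_i)$ with $s_i\in S$ and $\lambda_i\to0$.

\begin{lemma}
Consider a $\kappa$-sequence, a compact set $S\subset\operatorname{supp}\mu$ with $\mu(S)>0$, and numbers $b_j\to\infty$. After passing to a subsequence, there are $\lambda_j\to0$, $q_j\in\overline B(p_j,1)$ and functions $h_j'$ such that $(M_j,\lambda_j^{-2}g_j,q_j,h'_j)$ is a $\kappa/2$-sequence with masses at least $a_j/b_j$, whose limit is a blow up of $X$ along $S$.
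\end{lemma}

\begin{proof}
Choose closed sets $S_j\subset\overline B(p_j,1)$ converging to $S$, with $\mu_j(S_j)\ge\mu(S)/2$. Fix an integer $i\ge1$. For $z\in S_j$ and $\lambda\le1/i$ let
\[
Q(z,\lambda)=\frac{\mu_j(S_j\cap B(z,\lambda))}{\lambda^{n-2+\kappa/2}\,\big(v(z,\lambda)/v(p_j,1)\big)^\theta}.
\]
Then $Q\le A\lambda^{\kappa/2}$ by \eqref{seq}. Covering $S_j$ by balls of radius $1/i$ shows that $\sup Q$ has a positive lower bound independent of $j$. Choose $(q,\lambda)$ with $Q(q,\lambda)\ge\frac12\sup Q$. Then both $\lambda$ and $\mu_j(S_j\cap B(q,\lambda))$ are at least some $c_i>0$ independent of $j$.

On $(M_j,\lambda^{-2}g_j,q)$ put $h'=\lambda^2h_j1_{S_j\cap B(q,\lambda)}$. Its mass is at least $c_ia_j$. It satisfies \eqref{seq} with $\kappa/2$ in place of $\kappa$ and with $A=C(n)$. Indeed, a $g_j$-ball of radius $\lambda'\le\lambda/2$ which contains $z'\in S_j$ lies in $B(z',2\lambda')$, and $Q(z',2\lambda')\le2Q(q,\lambda)$. For $\lambda/2\le\lambda'\le\lambda$, volume comparison suffices.

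As $j\to\infty$, a subsequence of these spaces converges to $(X,\lambda_i^{-1}d,s_i)$ for some $s_i\in S$ and $c_i\le\lambda_i\le1/i$. Now take a diagonal sequence $j=j(i)$ with $b_{j(i)}\ge1/c_i$.
\end{proof}

\noindent{\bf\underline{The proof of the theorem.}}
\medskip

It remains to prove \eqref{goal}. Suppose, to the contrary, that $F$ takes arbitrarily large values on $n$-dimensional solutions of \eqref{rf} and \eqref{H}.

\medskip
\noindent\emph{Step 1. Choice of a ball.}

Start from $(x_0,t_0,r_0)$ with $F\ge1$. Given $(x_k,t_k,r_k)$, with values $F_k$ and $T_k$, choose if possible $(x_{k+1},t_{k+1},r_{k+1})$ with
\[
t_{k+1}\in[t_k,t_k+T_k],\quad d_{t_{k+1}}(x_{k+1},x_k)\le2r_k,\quad r_{k+1}\le r_k,\quad F_{k+1}>2F_k .
\]
This process stops. Indeed, $T_k\le2^{-k}\omega_nr_0^2$, so $t_k\le t^*-1$ for a fixed $t^*$, and $d_{t^*}(x_k,x_0)\le2kr_0$. Lemma 1 at $(x_0,t^*)$ and $\partial_tR\ge0$ give $R(x_k,s)=O(k^2)$ uniformly for $s\le t^*$. Hence $1/T_k=O(k^2)$, which is impossible for large $k$.

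Rescale and translate time so that the last ball is $B=B_0(x,1)$. Write $m=V_0(x,1)$, $T=T(x,0,1)$, $F=m/T$ and $\Lambda=2C_0F$. By Lemma 2,
\begin{equation}\label{ctrl}
(M,g_t,x)\mbox{ is }(\Lambda,1)\mbox{-controlled for all }t\in[0,T].
\end{equation}
We obtain a sequence of such solutions with $F\to\infty$, and so $T\to0$. We mostly omit its index $j$. Each $M$ is noncompact, because a compact solution with $R\ge0$ and $R\not\equiv0$ becomes singular in finite time.

Every $z\in B$ has $\int_0^TR(z,s)\,ds\ge1$. So every measurable $Z\subset B$ loses at least the fraction $1-e^{-1}$ of its volume by time $T$. By \eqref{ctrl}, the rate of loss is at most $\Lambda=2C_0m/T$. Put $c_0=1/(40C_0)$ and $T'=(1-2c_0)T$. Then
\begin{equation}\label{loss}
\int_0^{T'}\!\!\int_ZR\,dV_t\,dt\ge(1-e^{-1})\Vol_0Z-\frac m{10}.
\end{equation}

Choose $y\in B$ with $T(y,0)>(1-c_0)T$. Lemma 1 with $\tau=c_0T$ gives, for $0\le t\le T'$,
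\begin{equation}\label{sup}
R(z,t)\le\frac{C(1+d_t(z,y))^2}{T^2},\qquad\fint_{B_t(x,1)}R\,dV_t\le\frac CT .
\end{equation}

\medskip
\noindent\emph{Step 2. Most distances hardly change.}

The function $t\mapsto d_t(z,z')$ is locally Lipschitz. For almost every $t$,
\[
q_t(z,z'):=-\partial_td_t(z,z')=\int_\gamma\Ric(\gamma',\gamma'),
\]
where $\gamma$ is any minimal unit speed geodesic from $z$ to $z'$. Along a minimal geodesic,
\begin{equation}\label{ind}
\int\phi^2\Ric(\gamma',\gamma')\le(n-1)\int(\phi')^2
\end{equation}
for all $\phi$ vanishing at the ends. As in \cite[\S17]{Ha95}, this gives $q_t\le C(\max_\gamma R)^{1/2}$. By \eqref{sup} and Gronwall's inequality,
\[
1+d_0(y,z)\le C(1+d_t(y,z))\qquad\mbox{for all }z\in M,\ 0\le t\le T'.
\]
Hence there is $D=D(n)\ge3$ such that, with $\Omega=B_0(x,D)$ and $0\le t\le T'$,
\[
B_t(x,3)\subset\Omega\subset B_t(x,D),\qquad V_t(x,3D)\le Cm,\qquad
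q_t\le C/T\ \mbox{ on }\Omega\times\Omega .
\]

We claim that
\begin{equation}\label{sig}
\sigma:=\frac1{m^2}\int_0^{T'}\!\!\int_\Omega\int_\Omega q_t\,dV_t\,dV_t\,dt\longrightarrow0 .
\end{equation}
Fix $t$ and $\beta\in(0,1)$. Call a pair $(z,z')$ good if $d=d_t(z,z')\ge\beta$ and the geodesic between them stays minimal when it is prolonged by $\beta d$ at either one of its ends. Applying \eqref{ind} to each of the two prolongations bounds the integral of $\Ric$ over each half of the geodesic. Thus $q_t\le C\beta^{-2}$ for good pairs.

Contracting $B_t(z,2D)$ toward $z$ along minimal geodesics by the factor $(1+\beta)^{-1}$ gives a subset with at least $(1+\beta)^{-n}$ of its volume. Also $V_t(z,\beta)\le C\beta V_t(z,1)$ by the Calabi-Yau linear growth estimate. So the pairs in $\Omega\times\Omega$ which are not good have measure at most $C\beta m^2$. Therefore $\sigma\le C(T\beta^{-2}+\beta)$, and \eqref{sig} follows.

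For $z\in\Omega$ set
\[
P_t(z)=\frac1m\int_0^t\!\int_\Omega q_s(z,z')\,dV_s(z')\,ds .
\]
Since $dV_s\ge dV_t$ for $s\le t$,
\begin{equation}\label{P1}
\int_\Omega(d_0-d_t)(z,z')\,dV_t(z')\le mP_t(z).
\end{equation}
Differentiating $\int_\Omega P_t\,dV_t$ in time gives
\begin{equation}\label{P2}
\int_\Omega P_t\,dV_t+\int_0^t\!\int_\Omega P_sR\,dV_s\,ds\le\sigma m\qquad\mbox{for }0\le t\le T'.
\end{equation}

\medskip
\noindent\emph{Step 3. Choice of a time slice.}

Pass to a measured limit $X_0$ of $(M,g_0,x)$. By (b) and Egorov's theorem, there is a compact set $S_0$ in the open unit ball of $X_0$, with at least $0.95$ of its measure, along which every blow up of $X_0$ is a Euclidean space. Choose sets $Z\subset B$ with $\Vol_0Z\ge0.9m$ which accumulate only on $S_0$.

By \eqref{loss}, $\int_0^{T'}\!\int_ZR\,dV_t\,dt\ge0.4m$. By \eqref{P2}, the region where $P_t>\sqrt\sigma$ contributes at most $\sqrt\sigma\,m$. So for large $j$ there is a time $t=t_j\in[0,T']$ with
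\[
\int_{Z'}R\,dV_t\ge\frac m{3T}=c\Lambda,\qquad Z'=Z\cap\{P_t\le\sqrt\sigma\}.
\]
As $Z'\subset B_t(x,1)$, the second inequality in \eqref{sup} then yields
\begin{equation}\label{low}
V_t(x,1)\ge cm .
\end{equation}

Put $h=R\,1_{Z'}$ on $(M,g_t,x)$. Multiply the $(1-\theta)$-th power of \eqref{c2} for $\rho=\lambda$ by the $\theta$-th power of \eqref{c2} for $\rho=1$. This shows that we have a $\theta$-sequence, with masses at least $c\Lambda$. Let $(X,\mu)$ be its limit.

We claim that for each $s\in\operatorname{supp}\mu$, the ball $B(s,1)\subset X$ has a distance preserving map into $X_0$ which sends $s$ into $S_0$. Choose $z_0\in Z'$ converging to $s$. Let $s_1,\dots,s_N\in B(s,1)$ and $0<\beta<1/2$. For each $l$ take $g_t$-balls of radius $\beta$ whose centers converge to $s_l$. They lie in $\Omega$, and by \eqref{low} they have $g_t$-volume at least $c\beta^nm$. By \eqref{P1} and \eqref{P2},
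\[
\int_\Omega(d_0-d_t)(z_0,\cdot)\,dV_t\le\sqrt\sigma\,m,\qquad
\int_\Omega\int_\Omega(d_0-d_t)\,dV_t\,dV_t\le\sigma m^2 .
\]
The integrands are nonnegative. By averaging, we find points $z_1,\dots,z_N$, one in each ball, such that $d_0-d_t\to0$ on all pairs among $z_0,\dots,z_N$. Their subsequential limits in $X_0$ have the same mutual distances as $s,s_1,\dots,s_N$ up to an error $2\beta$, and the first of them lies in $S_0$. Since $X_0$ is proper, the claim follows by letting $\beta\to0$ and exhausting a countable dense subset of $B(s,1)$.

Consequently every blow up of $X$ along $\operatorname{supp}\mu$ has a distance preserving map into a Euclidean space. Being complete and geodesic, it is isometric to a closed convex set.

\medskip
\noindent\emph{Step 4. Two blow ups.}

Apply Lemma 4 with $S=\operatorname{supp}\mu$ and $b=\Lambda^{1/40}$. We get a $\theta/2$-sequence with masses at least $c\Lambda^{39/40}$, whose limit $X'$ is a closed convex subset of a Euclidean space. Let $\mu'$ be the limit measure.

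The points of a closed convex set at which the tangent cone does not split off $\RR^{n-2}$ form a set of Hausdorff dimension at most $n-3$. This is the Anderson-Klee theorem \cite[\S2.2]{Sc}. By \eqref{dim} that set is $\mu'$-null. Egorov's theorem gives a compact set $S'\subset\operatorname{supp}\mu'$ of positive measure along which every blow up of $X'$ splits off $\RR^{n-2}$.

Apply Lemma 4 again, with $S'$ and the same $b$. We obtain a $\theta/4$-sequence $(M_j,g_j,p_j,h_j)$ which converges to a product $\RR^{n-2}\times Y$ and has masses
\[
a_j\ge c\Lambda_j^{19/20}.
\]
By \eqref{ctrl} and scaling, it is $(\Lambda_j,D_j)$-controlled with $D_j\to\infty$.

Let $\delta$ be the constant in the Proposition. By (a), there are admissible maps $u_j:B(p_j,2/\delta)\to\RR^{n-2}$ with $\fint w\to0$. Let $G_j$ be the associated sets. The averages $\fint_{B(z,\lambda)}w$ tend to zero uniformly for $z\in B(p_j,1)$ and $1\le\lambda\le1/\delta$. The measures $\mu_j$ satisfy \eqref{fr} with uniform constants, so Lemma 3(i) gives $\int w^*d\mu_j\to0$. Thus $\mu_j(G_j)\to1$. For large $j$ the Proposition now gives
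\[
c\Lambda_j^{19/20}\le a_j\le2\int_{G_j}R\le C\Lambda_j^{7/8}.
\]
This is impossible, since $\Lambda_j\to\infty$. Hence \eqref{goal} holds, and the theorem follows from Lemma 2.\hfill$\Box$

\end{document}
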